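\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb}

\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\newenvironment{example}{\pushQED{\qed}\begin{exmp}}{\popQED\end{exmp}}
\newtheorem{rmk}[theorem]{Remark}
\newenvironment{remark}{\pushQED{\qed}\begin{rmk}}{\popQED\end{rmk}}
\numberwithin{equation}{section}

\newcommand{\an}[1]{\langle #1\rangle}

\begin{document}

\title[Arbitrary Jordan homomorphisms on commutator ideals]{Arbitrary Jordan homomorphisms on commutator ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bre\v sar proved that a Jordan homomorphism $\varphi$ of rings is the sum of a homomorphism and an antihomomorphism on the commutator ideal, provided that the intersection $N$ of its two defect ideals is zero. We show that $N$ is always a sum of nilpotent ideals. His conclusion therefore holds modulo the prime radical, with no assumption on $\varphi$ or on the characteristic. We also obtain an exact decomposition, with orthogonal summands, whenever the ring generated by the image of $\varphi$ has reduced center. For rings with $d$ generators, $N$ is nilpotent. Its largest possible index of nilpotency is $2^d+O(d^3)$, and is of order $d^2$ in the absence of $2$-torsion.
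\end{abstract}

\maketitle

\section{Introduction}

A {\em Jordan homomorphism} between associative rings $R$ and $R'$ is an additive map $\varphi:R\to R'$ such that
$$\varphi(x^2)=\varphi(x)^2\quad\mbox{and}\quad\varphi(xyx)=\varphi(x)\varphi(y)\varphi(x)$$
for all $x,y\in R$. Let $B$ be the subring of $R'$ generated by $\varphi(R)$. We call
$$\{x,y\}=\varphi(xy)-\varphi(x)\varphi(y)\quad\mbox{and}\quad\an{x,y}=\varphi(xy)-\varphi(y)\varphi(x)$$
the {\em defects} of $\varphi$. We write $V$ for the ideal of $B$ generated by all $\{x,y\}$, $W$ for the ideal generated by all $\an{x,y}$, and
$$N=V\cap W.$$

One would like to express $\varphi$ by means of a homomorphism and an antihomomorphism. Jacobson and Rickart \cite{JR} did this when $R'$ is a domain and when $R$ is a matrix ring. Herstein \cite{Her} and Smiley \cite{Sm} treated surjections onto prime rings, and Baxter and Martindale \cite{BaxM} and Bre\v sar \cite{B1} treated surjections onto semiprime rings. We refer to \cite{BZs} for a survey. In general one has to restrict $\varphi$ to an ideal, and the natural choice is the {\em commutator ideal} $K$ of $R$, generated by all $[x,y]=xy-yx$. This was first done in \cite{B2}, for maps that preserve tetrads. In \cite{B3}, Bre\v sar called $\varphi$ {\em splittable} if $N=\{0\}$. His main result \cite[Theorem 3.13]{B3} says that every splittable $\varphi$ is the sum of a homomorphism and an antihomomorphism on $K$. It applies, for example, if $R'$ is reduced, and if $\varphi$ is surjective and $R'$ is semiprime and $2$-torsion free.

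The subsequent work concerns algebras over fields of characteristic not $2$. Bre\v sar and Zelmanov \cite{BZ} decomposed every surjective $\varphi$ on a unital algebra $R$ with $R=K$. Using tetrad-eating ideals, as McCrimmon did in \cite{Mc}, they also decomposed an arbitrary $\varphi$, modulo an annihilator, on the values of a certain T-ideal. Cao Minh Nam \cite{Nam} proved that $VW=WV=\{0\}$ if $R$ is generated as an algebra by $[[R,R],[R,R]]$, and deduced that surjectivity is not needed in the first of these two results. In each case, either $R$ is required to be far from commutative, or $K$ is replaced by a much smaller ideal.

In this paper we keep the ideal $K$ and allow arbitrary rings. Our main result, Theorem \ref{main}, extends Bre\v sar's theorem in two ways. First, {\em $N$ is always a sum of nilpotent ideals}, so every Jordan homomorphism is the sum of a homomorphism and an antihomomorphism on $K$ modulo such a sum. Second, {\em to decompose $\varphi$ itself on $K$ into two orthogonal summands, it suffices that $N$ contains no nonzero central element of square zero}. In particular, it suffices that the center of $B$ is reduced. It follows that $\varphi$ is splittable whenever $B$ is semiprime, and that Herstein's theorem holds whenever $B$ is prime, in any characteristic and without surjectivity.

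The sum of nilpotent ideals cannot be replaced by a single nilpotent ideal in general (Example \ref{limit}), but it can if $R$ is finitely generated. Let $\nu(d)$ be the least $n$ such that $N^n=\{0\}$ for every Jordan homomorphism on a ring with $d$ generators. Let $\nu_0(d)$ be defined in the same way, with $R'$ required to be $2$-torsion free. Theorem \ref{fg} states that
$$2^d-d\le\nu(d)\le 2^d+30d^3\quad\mbox{and}\quad\binom d2+1\le\nu_0(d)\le 26d^2 .$$

Under the assumption made in \cite{Nam}, the defects satisfy Leibniz rules and the product $\{x,y\}\an{z,w}$ is alternating. These facts are the basis of that paper, and they fail in general. Our starting point is that the error term in the Leibniz rules is always {\em central}.

Section \ref{s2} contains the definitions and the identities that we need. The main theorem and its corollaries are proved in Section \ref{s3}, at the end of which we also give a negative answer to the question left open in \cite{B3}. Section \ref{s4} is devoted to finitely generated rings.

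\section{Defects of a Jordan homomorphism}\label{s2}

The notation $\varphi$, $R$, $B$, $K$, $V$, $W$, $N$ is fixed from now on. We write $Z$ for the center of $B$, $\bar x$ for $\varphi(x)$, and $x\circ y$ for $xy+yx$. Linearization shows that $\varphi$ preserves $x\circ y$ and $xyz+zyx$. A product of subsets of $B$ means the additive span of the products of their elements. A multiadditive map is {\em alternating} if it vanishes whenever two arguments are equal.

The first part of the following definition is \cite[Definition 2.3]{B3}.

\begin{definition}\label{def}
We say that $\varphi$ is the {\em sum of a homomorphism and an antihomomorphism on} an ideal $I$ of $R$ if there are ideals $J_1,J_2$ of $B$, a homomorphism $\varphi_1:I\to J_1$, and an antihomomorphism $\varphi_2:I\to J_2$ such that, for all $u\in I$ and $x\in R$,
\begin{enumerate}
\item[(a)] $\varphi(u)=\varphi_1(u)+\varphi_2(u)$,
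\item[(b)] $J_1\cap J_2=\{0\}$,
\item[(c)] $\varphi_1(ux)=\varphi_1(u)\bar x$ and $\varphi_1(xu)=\bar x\varphi_1(u)$,
\item[(d)] $\varphi_2(ux)=\bar x\varphi_2(u)$ and $\varphi_2(xu)=\varphi_2(u)\bar x$.
\end{enumerate}
If (b) is relaxed to $J_1J_2=J_2J_1=\{0\}$, we speak of an {\em orthogonal sum}. We say that $\varphi$ has one of these properties {\em modulo} an ideal $J$ of $B$ if the induced map $R\to B/J$ has it.
\end{definition}

Orthogonality of the two summands is also what is required in \cite{BZ, BZs, Nam}.

\begin{remark}\label{conv}
Two reductions will be used throughout.
\begin{enumerate}
\item[1.] Adjoin a unity to both $R$ and $B$, and set $\varphi(1)=1$. The extended map is a Jordan homomorphism, and $K$, $V$, $W$, and $N\cap Z$ do not change. {\em In all lemmas, and in the proofs of Theorem \ref{main} and of the upper bounds in Theorem \ref{fg}, we therefore assume that $R$ and $B$ are unital and $\varphi(1)=1$.}
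\item[2.] The map $\varphi$ is also a Jordan homomorphism from the opposite ring of $R$ to $B$. Passing to the opposite ring interchanges $\{x,y\}$ with $-\an{x,y}$, and hence $V$ with $W$. We refer to this as {\em symmetry}.\qedhere
\end{enumerate}
\end{remark}

Both defects are alternating, and
\begin{equation}\label{pm}
\an{x,y}+\{x,y\}=\varphi([x,y]),\qquad\an{x,y}-\{x,y\}=[\bar x,\bar y].
\end{equation}
We will also use the identity of Jacobson and Rickart \cite{JR},
\begin{equation}\label{jr}
\{x,y\}\an{x,y}=\an{x,y}\{x,y\}=0 .
\end{equation}
Its linearization gives
\begin{equation}\label{jrl}
\{x,y\}\an{x,z}=-\{x,z\}\an{x,y}.
\end{equation}
Consequently, the map
$$q(x,y,z,w)=\{x,y\}\an{z,w}+\{z,w\}\an{x,y}$$
is alternating in all four variables. Whenever $x,y\in R$ are given, we abbreviate
$$c=[x,y],\qquad h=\{x,y\},\qquad k=\an{x,y}.$$
The first formula in the next lemma is a characteristic-free form of an observation from \cite[Section 2]{BZ}.

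\begin{lemma}\label{lcom}
For all $x,y,z,w\in R$,
\begin{gather}
\varphi(cz)=k\bar z+\bar zh,\qquad\varphi(zc)=\bar zk+h\bar z,\label{cz}\\
\{c,z\}=[\bar z,h],\qquad\an{c,z}=[k,\bar z],\label{lie}\\
\varphi(zcw)=\bar zk\bar w+\bar wh\bar z+q(x,y,z,w),\label{zcw}\\
q(x,y,z,w)=k\{z,w\}+\an{z,w}h.\label{q2}
\end{gather}
\end{lemma}

\begin{proof}
Applying $\varphi$ to $cz=(xyz+zyx)-(yx)\circ z$, we get
$$\varphi(cz)=\bigl(\bar x\bar y-\varphi(yx)\bigr)\bar z+\bar z\bigl(\bar y\bar x-\varphi(yx)\bigr)=k\bar z+\bar zh .$$
The rest of \eqref{cz}, as well as \eqref{lie}, follows from this and $\bar c=h+k$. Now apply \eqref{cz} to both terms of $zcw=(zw)c+z[c,w]$. By \eqref{lie},
$$\varphi(zcw)=\varphi(zw)k+h\varphi(zw)+\bar z[k,\bar w]+[\bar w,h]\bar z,$$
which is \eqref{zcw}. In the same way, $zcw=c(zw)-[c,z]w$ gives
$$\varphi(zcw)=k\varphi(zw)+\varphi(zw)h-[k,\bar z]\bar w-\bar w[\bar z,h].$$
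Comparing this with \eqref{zcw}, we obtain \eqref{q2}.
\end{proof}

By \eqref{lie}, the additive spans $\{R,R\}$ and $\an{R,R}$ of the defects are invariant under commutation with $\varphi(R)$. Hence
\begin{equation}\label{side}
V=\{R,R\}B=B\{R,R\}\quad\mbox{and}\quad W=\an{R,R}B=B\an{R,R}.
\end{equation}

We now define the error term $t(x,y,z)$ mentioned in the introduction by
\begin{equation}\label{leib1}
\{x,yz\}=\{x,z\}\bar y+\bar z\{x,y\}+t(x,y,z).
\end{equation}

\begin{lemma}\label{lt}
The map $t$ is alternating and takes values in $N\cap Z$. Moreover, for all $x,y,z,w\in R$,
\begin{gather}
\an{x,yz}=\bar y\an{x,z}+\an{x,y}\bar z-t(x,y,z),\label{leib2}\\
[h,\an{z,w}]=[k,\{z,w\}]=-t(c,z,w),\label{gam}\\
\{x,y\}\an{x,z}=t(x,xy,z)-t(x,y,z)\bar x.\label{bx}
\end{gather}
\end{lemma}

\begin{proof}
Written out,
$$t(x,y,z)=\varphi(xyz)-\bar x\varphi(yz)-\varphi(xz)\bar y-\bar z\varphi(xy)+(\bar x\circ\bar z)\bar y .$$
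Thus
\begin{align*}
t(x,x,z)&=\varphi(x^2z)-\bar x\circ\varphi(xz)+\bar x\bar z\bar x=0,\\
t(x,y,x)&=\bar x\bar y\bar x-\bar x(\bar x\circ\bar y)+\bar x^2\bar y=0,
\end{align*}
and so $t$ is alternating. The sum of $t(x,y,z)$ and $\an{x,yz}-\bar y\an{x,z}-\an{x,y}\bar z$ is the image under $\varphi$ of
$$2xyz-x\circ(yz)-y\circ(xz)-z\circ(xy)+(xzy+yzx)+(zxy+yxz)=0 .$$
This proves \eqref{leib2}. By \eqref{leib1} and \eqref{leib2}, $t$ takes values in $N$.

To see that these values are central, we apply $\varphi$ to $[x,yz]w=y[x,z]w+c(zw)$. Lemma \ref{lcom} gives
\begin{align*}
\varphi([x,yz]w)&=\an{x,yz}\bar w+\bar w\{x,yz\},\\
\varphi(y[x,z]w)&=\bar y\an{x,z}\bar w+\bar w\{x,z\}\bar y+q(x,z,y,w),\\
\varphi(czw)&=k\varphi(zw)+\varphi(zw)h=k\bar z\bar w+\bar w\bar zh+q(x,y,z,w).
\end{align*}
The two terms involving $q$ cancel. By \eqref{leib1} and \eqref{leib2}, what remains is $[\bar w,t(x,y,z)]=0$.

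The first equality in \eqref{gam} is a restatement of \eqref{q2}. By Lemma \ref{lcom},
$$\{w,cz\}=\bar zh\bar w-\bar w\bar zh+h\an{w,z}+\{w,z\}k\quad\mbox{and}\quad\{w,c\}=[h,\bar w].$$
Using \eqref{pm}, we therefore obtain
\begin{align*}
t(c,z,w)=t(w,c,z)&=\{w,cz\}-\{w,z\}(h+k)-\bar z[h,\bar w]\\
&=[\bar z,\bar w]h-h\an{z,w}+\{z,w\}h=[\an{z,w},h].
\end{align*}

Finally, $t(x,x,u)=0$ means that $\{x,xu\}=\{x,u\}\bar x$ for all $u\in R$. Since $\varphi(xy)=\bar y\bar x+k$, it follows that
$$t(x,xy,z)=\{x,yz\}\bar x-\{x,z\}(\bar y\bar x+k)-\bar zh\bar x=t(x,y,z)\bar x-\{x,z\}k .$$
In view of \eqref{jrl}, this is \eqref{bx}.
\end{proof}

\section{The intersection of the defect ideals}\label{s3}

In the next three lemmas, $x,y\in R$ are fixed. Let $V(x,y)=BhB$ and $W(x,y)=BkB$. Set
$$\gamma(z,w)=[h,\an{z,w}]=[k,\{z,w\}]=-t(c,z,w),$$
and let $\Gamma=\Gamma(x,y)$ be the additive span of all $\gamma(z,w)$, $z,w\in R$. Note that $\Gamma\subseteq Z$ and that $\Gamma$ is unchanged under symmetry. We will show that $\Gamma$ is nilpotent and then compute modulo $\Gamma B$.

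\begin{lemma}\label{lgam}
We have $h^3W\subseteq\Gamma B$, $h^4W=\{0\}$, and $\Gamma^5=\{0\}$.
\end{lemma}

\begin{proof}
By \eqref{jr}, $\gamma(z,w)h^2=h[k,\{z,w\}]h=0$. Thus
\begin{equation}\label{gh}
\Gamma h^2=\{0\}.
\end{equation}
As $[h^n,\an{z,w}]=n\gamma(z,w)h^{n-1}$, both $h^3$ and $h^4$ commute with $\an{R,R}$. By \eqref{jr} and \eqref{jrl},
\begin{equation}\label{hkh}
h\an{x,z}h=h\an{y,w}h=0 .
\end{equation}
Hence $\an{x,z}h^2=-\gamma(x,z)h$ and $\an{y,w}h^2=-\gamma(y,w)h$. Consequently,
\begin{align*}
\an{z,w}h^3&=h\an{z,w}h^2=q(x,y,z,w)h^2=-q(x,z,y,w)h^2\\
&=\bigl(\gamma(y,w)\{x,z\}+\gamma(x,z)\{y,w\}\bigr)h .
\end{align*}
Together with \eqref{side} and \eqref{gh}, this proves the first two assertions.

In the rest of the proof, $\equiv$ denotes congruence modulo $Bh^2B$. Put
$$\tau(z)=t(x,y,z),\qquad\beta(z)=h\an{x,z},\qquad\beta'(z)=\an{x,z}h .$$
We claim that
\begin{equation}\label{e1}
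\gamma(z,w)h\equiv\{w,y\}\beta'(z)+\beta(z)\{w,y\}.
\end{equation}
Multiplying $q(x,y,w,z)+q(w,y,x,z)=0$ by $h$ from the right, we get
$$h\an{w,z}h+\{w,y\}\beta'(z)+\{x,z\}\an{w,y}h=0 .$$
The first term is congruent to $-\gamma(z,w)h$. Linearizing $kh=0$ in $x$ gives $\an{w,y}h=-k\{w,y\}$, so the last term equals $\beta(z)\{w,y\}$ by \eqref{jrl}. This proves \eqref{e1}.

Take $u_i,v_i\in R$, $i=1,2$, and write $c_i=[u_i,v_i]$, $k_i=\an{u_i,v_i}$, and $\gamma_i=[h,k_i]$. By \eqref{gam} and \eqref{bx}, both $\beta(z)$ and $\beta'(z)$ lie in $-\tau(z)\bar x+Z$. Therefore \eqref{lie} yields
$$[k_1,\beta(z)]=[k_1,\beta'(z)]=\tau(z)\an{x,c_1}.$$
Since $h\beta(z)\equiv\beta'(z)h\equiv0$, it follows that
\begin{align*}
\gamma_1\beta(z)&=[h,k_1]\beta(z)\equiv h[k_1,\beta(z)]=\tau(z)\beta(c_1),\\
\gamma_1\beta'(z)&=\beta'(z)[h,k_1]\equiv[k_1,\beta'(z)]h=\tau(z)\beta'(c_1).
\end{align*}
Using \eqref{e1} twice, we conclude that
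\begin{equation}\label{e2}
\gamma_1\gamma(z,w)h\equiv\tau(z)\gamma(c_1,w)h=-\tau(z)\gamma(w,c_1)h
\end{equation}
for all $z,w\in R$. A second application of \eqref{e2}, with $\gamma_2$ in place of $\gamma_1$, gives
$$\gamma_2\gamma_1\gamma(z,w)h\equiv\tau(z)\tau(w)\gamma(c_1,c_2)h .$$
Now $\an{c_1,c_2}=[k_1,\bar c_2]\in[k_1,k_2]+Z$ by \eqref{pm}, \eqref{lie}, and \eqref{gam}. As $\gamma_1$ and $\gamma_2$ are central, the Jacobi identity shows that $\gamma(c_1,c_2)=[h,[k_1,k_2]]=0$. We have proved that $\Gamma^3h\subseteq Bh^2B$. Taking commutators with $\an{R,R}$, we get $\Gamma^4\subseteq Bh^2B$, and so $\Gamma^5=\{0\}$ by \eqref{gh}.
\end{proof}

Let $L$ be the set consisting of $h$ and all $\{c,z\}$, $z\in R$.

\begin{lemma}\label{lL}
The following hold in $B/\Gamma B$.
\begin{enumerate}
\item[{\rm(a)}] $V(x,y)^n=BL^n=L^nB$ for every $n\ge1$.
\item[{\rm(b)}] The elements of $L$ commute with those of $\an{R,R}$.
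\item[{\rm(c)}] The map $(z,v,w)\mapsto\{c,z\}\an{v,w}$ is alternating.
\end{enumerate}
\end{lemma}

\begin{proof}
In $B/\Gamma B$, the map $t$ vanishes whenever one of its arguments is $c$. By \eqref{lie} and \eqref{leib1}, we thus have
$$\bar zh-h\bar z=\{c,z\}\quad\mbox{and}\quad\{c,z\}\bar w+\bar z\{c,w\}=\{c,wz\}.$$
Hence $BL=LB=V(x,y)$, and (a) follows. Clearly, $h$ commutes with $\an{R,R}$. So does $[\bar z,h]$, because $[\bar z,\an{R,R}]\subseteq\an{R,R}$. This is (b). Finally, \eqref{jrl} and \eqref{bx} give
$$\{c,z\}\an{z,w}=\{z,w\}\an{z,c}=t(z,zw,c)-t(z,w,c)\bar z=0,$$
which proves (c).
\end{proof}

\begin{lemma}\label{lpair}
$V(x,y)^{27}W(u,v)^{27}=\{0\}$ for all $u,v\in R$.
\end{lemma}

\begin{proof}
Write $c'=[u,v]$, $h'=\{u,v\}$, $k'=\an{u,v}$, and $G=\Gamma(x,y)+\Gamma(u,v)$. We will show that
\begin{equation}\label{e3}
V(x,y)^3W(u,v)^3\subseteq GB .
\end{equation}
As $G$ is central, induction then gives $V(x,y)^{3m}W(u,v)^{3m}\subseteq G^mB$ for all $m\ge 1$. This suffices, since $G^9=\{0\}$ by Lemma \ref{lgam}.

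We compute in $B/GB$. Let $L'$ consist of $k'$ and all $\an{c',z}$, $z\in R$. We first observe that
\begin{equation}\label{e4}
\{c,c'\}L'=\{0\}.
\end{equation}
Indeed, $\{c,c'\}\an{c',z}=0$ by Lemma \ref{lL}(c). Further, $h$ commutes with $k'$ and $h'k'=0$, so $\{c,c'\}k'=[h'+k',h]k'=[h',h]k'=0$.

By Lemma \ref{lL}(a) and symmetry, \eqref{e3} will follow if we show that $\omega\omega'=0$ whenever $\omega$ is a product of three elements of $L$ and $\omega'$ is a product of three elements of $L'$. The factors of $\omega$ commute with those of $\omega'$. If $\omega=h^3$ or $\omega'=(k')^3$, then Lemma \ref{lgam} or its symmetric version applies. Otherwise, $\omega$ has a factor $\{c,z\}$ and $\omega'$ has a factor $\an{c',z'}$. We bring these two together and use
$$\{c,z\}\an{c',z'}=\{c,c'\}\an{z',z},$$
which holds by Lemma \ref{lL}(c). Thus $\omega\omega'$ does not change if we replace the two factors by $\{c,c'\}$ and $\an{z',z}$, respectively. By Lemma \ref{lL}(b), we can now bring $\{c,c'\}$ immediately to the left of one of the two remaining factors of $\omega'$. Hence $\omega\omega'=0$ by \eqref{e4}.
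\end{proof}

We are ready to prove our main result. The case $N=\{0\}$ of its second part is \cite[Theorem 3.13]{B3}, and the formulas that define $\varphi_1$ and $\varphi_2$ are taken from there.

\begin{theorem}\label{main}
Let $\varphi:R\to R'$ be a Jordan homomorphism between arbitrary rings.
\begin{enumerate}
\item[1.] The ideal $N$ is a sum of nilpotent ideals of $B$. Modulo $N$, the map $\varphi$ is the sum of a homomorphism and an antihomomorphism on $K$.
\item[2.] If $N\cap Z$ has no nonzero element of square zero, then $VW=WV=\{0\}$, and $\varphi$ is the orthogonal sum of a homomorphism $\varphi_1:K\to W$ and an antihomomorphism $\varphi_2:K\to V$ on $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V'$ be a sum of $g$ ideals of the form $V(x,y)$, and let $W'$ be a sum of $g$ ideals of the form $W(u,v)$. In a product of $26g+1$ summands of $V'$, some summand occurs at least $27$ times, and likewise for $W'$. Lemma \ref{lpair} therefore gives
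\begin{equation}\label{e5}
(V')^{26g+1}(W')^{26g+1}=\{0\}.
\end{equation}
In particular, $V'\cap W'$ is nilpotent. Every element of $N$ lies in such an intersection, so $N$ is a sum of nilpotent ideals.

We now prove the second part. Since $N$ is nil, the assumption implies $N\cap Z=\{0\}$. Hence $t=0$ by Lemma \ref{lt}. By \eqref{bx} and \eqref{leib2},
$$\{x,y\}\an{x,w}=0\quad\mbox{and}\quad\{x,y\}\bar z\an{x,w}=\{x,y\}\bigl(\an{x,zw}-\an{x,z}\bar w\bigr)=0 .$$
Therefore $P(x,y,v,w)=\{x,y\}\an{v,w}$ is alternating, and so is, for a fixed $z$,
$$P_z(x,y,v,w)=[\bar z,\{x,y\}]\an{v,w}=P([x,y],z,v,w).$$
Using \eqref{lie}, we obtain
\begin{align*}
[\bar z,P(x,y,v,w)]&=P([x,y],z,v,w)-P(x,y,[v,w],z)\\
&=P_z(x,y,v,w)-P_z(v,w,x,y)=0 .
\end{align*}
Thus $P$ takes values in $N\cap Z$, so $P=0$. By \eqref{side} and \eqref{gam}, $VW=WV=\{0\}$. In particular, $q=0$.

The ideal $K$ is spanned by the elements $x[y,z]$. Suppose that $\sum_ix_i[y_i,z_i]=0$, and put
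$$a=\sum_i\bar x_i\an{y_i,z_i}\in W,\qquad b=\sum_i\{y_i,z_i\}\bar x_i\in V.$$
By \eqref{zcw}, $a\bar w+\bar wb=0$ for every $w\in R$. Taking $w=1$ gives $b=-a$. Hence $a\in N\cap Z$, and so $a=b=0$. There are thus well-defined additive maps $\varphi_1:K\to W$ and $\varphi_2:K\to V$ such that
$$\varphi_1(x[y,z])=\bar x\an{y,z}\quad\mbox{and}\quad\varphi_2(x[y,z])=\{y,z\}\bar x .$$
Their sum is the restriction of $\varphi$ to $K$, by \eqref{cz}. Let $u=x[y,z]$ and $w\in R$. From $VW=\{0\}$ we get
$$\varphi_1(wu)=\varphi(wx)\an{y,z}=\bar w\varphi_1(u),\qquad\varphi_2(wu)=\{y,z\}\varphi(wx)=\varphi_2(u)\bar w .$$
Writing $uw=xw[y,z]+x[[y,z],w]$ and using \eqref{lie}, we also get
\begin{align*}
\varphi_1(uw)&=\bar x\bar w\an{y,z}+\bar x[\an{y,z},\bar w]=\varphi_1(u)\bar w,\\
\varphi_2(uw)&=\{y,z\}\bar w\bar x+[\bar w,\{y,z\}]\bar x=\bar w\varphi_2(u).
\end{align*}
These are conditions (c) and (d) of Definition \ref{def}. For $u,u'\in K$, they give $\varphi_1(uu')=\varphi_1(u)\varphi(u')=\varphi_1(u)\varphi_1(u')$, since $WV=\{0\}$. Similarly, $\varphi_2(uu')=\varphi_2(u')\varphi_2(u)$. This proves the second part, with $J_1=W$ and $J_2=V$.

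Finally, the defect ideals of the induced map $R\to B/N$ are $V/N$ and $W/N$. Their intersection is zero, so the second part, applied to this map, completes the proof of the first.
\end{proof}

The hypothesis of the second part can often be checked by looking at $B$ alone.

\begin{corollary}\label{cred}
If the center of $B$ is reduced, then $\varphi$ is the orthogonal sum of a homomorphism and an antihomomorphism on $K$.
\end{corollary}

The next corollary follows immediately from the first part. It contains both \cite[Proposition 3.4]{B3} and \cite[Proposition 3.6]{B3}, and removes the assumption on $2$-torsion from the former.

\begin{corollary}\label{csemi}
If $B$ is semiprime, then $\varphi$ is splittable, and is the sum of a homomorphism and an antihomomorphism on $K$. If $B$ is prime, then $\varphi$ is a homomorphism or an antihomomorphism.
\end{corollary}

For algebras over fields of characteristic not $2$, our third corollary is \cite[Theorem C]{Nam}. We will use Kaplansky's theorem \cite{Kap}, by which a simple unital ring satisfying a monic polynomial identity is a matrix ring over a division ring.

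\begin{corollary}\label{cunit}
If $R$ is any unital ring with $R=K$, then $\varphi$ is splittable, and is the sum of a homomorphism and an antihomomorphism on $R$.
\end{corollary}

\begin{proof}
The element $\varphi(1)$ is the unity of $B$, and $B=V+W$ by \eqref{cz}. Let $J$ be the ideal generated by all $\{x,y\}^4$ and $\an{x,y}^4$. Lemma \ref{lgam} and symmetry give $JN=\{0\}$.

Suppose that $J$ lies in a maximal ideal $M$ of $B$. By Corollary \ref{csemi}, the induced map $R\to B/M$ is a homomorphism or an antihomomorphism, and hence is surjective. By \eqref{pm}, $B/M$ satisfies the identity $[x,y]^4=0$. It is therefore a matrix ring over a division ring. As $[e_{12},e_{21}]$ is not nilpotent, $B/M$ is a division ring, and the identity shows that it is commutative. But then both defects vanish modulo $M$, contrary to $B=V+W$.

Thus $J=B$, $N=\{0\}$, and Theorem \ref{main} applies.
\end{proof}

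The following example shows that Corollary \ref{cred} covers maps that are not splittable, and that the word ``orthogonal'' cannot be omitted from it.

\begin{example}
Let $F$ be a field of characteristic not $2$. Let $R$ be the algebra with basis $e_{11},e_{12},e_{21},e_{22}$, multiplied as matrix units except that $e_{12}e_{21}=e_{21}e_{12}=0$. Let $B$ be the algebra of upper triangular $2\times2$ matrices over $F$; its center is $F$. The linear map $\varphi:R\to B$ that fixes $e_{11},e_{12},e_{22}$ and sends $e_{21}$ to $e_{12}$ preserves squares, so it is a Jordan homomorphism. Note that $e_{12},e_{21}\in K$. If $\varphi_1,\varphi_2$ satisfy (a), (c), and (d) of Definition \ref{def} on $K$, then $\varphi_2(e_{12})$ and $\varphi_1(e_{21})$ lie in $e_{22}Be_{11}=\{0\}$. Hence $\varphi_1(e_{12})=\varphi_2(e_{21})=e_{12}$, and (b) fails.
\end{example}

We next examine how far the ideal $N$ in the first part of Theorem \ref{main} can be reduced.

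\begin{remark}\label{rnec}
If $\varphi$ is an orthogonal sum on $K$ modulo an ideal $J$, then $\varphi(K)N\subseteq J$. Indeed, computing $\varphi_1(uxy)$ and $\varphi_2(xyu)$ in two ways shows that $\varphi_1(u)\{x,y\}=\varphi_2(u)\an{x,y}=0$ in $B/J$. By \eqref{side}, both $\varphi_1(u)$ and $\varphi_2(u)$ annihilate the image of $N$ from the left.
\end{remark}

\begin{example}\label{limit}
Let $E_n$ be the Grassmann algebra without unity on $3^n$ generators over $\mathbb Q$. Embed $E_n$ into $E_{n+1}$ by $e_i\mapsto e_{3i-2}e_{3i-1}e_{3i}$, and let $R$ be the union of these algebras. The embeddings preserve parity, so we can define $\varphi:R\to R$ by
$$\varphi(a_0+a_1)=a_0+2a_1,$$
where $a_0$ is even and $a_1$ is odd. Since $(a_0+a_1)^2=a_0^2+2a_0a_1$, this is a Jordan automorphism. For odd $a$ and $b$ we have
$$[a,b]=2ab,\qquad\{a,b\}=-3ab,\qquad\an{a,b}=5ab .$$
Every generator of $E_n$ is a product of three odd elements of $R$, so $K=V=W=R=R^2$. By Remark \ref{rnec}, $\varphi$ is not an orthogonal sum on $K$ modulo any proper ideal, in particular not modulo a nilpotent one. We also see that the unity is needed in Corollary \ref{cunit}.
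\end{example}

Bre\v sar asked at the end of \cite{B3} whether every Jordan automorphism of a $2$-torsion free semiprime ring is a {\em direct} sum of a homomorphism and an antihomomorphism from $K$ onto $K$. We only need to know that this property implies $\varphi(K)=K$ \cite[Remark 2.6]{B3}. The answer is negative, so Corollary \ref{csemi} cannot be sharpened in this direction.

\begin{example}
Let $A$ be the free unital ring on $x$ and $y$, let $K_A$ be its commutator ideal, and let $*$ be the involution of $A$ fixing $x$ and $y$. The ring
$$R=\{(a,b)\in A\times A\,|\,a-b\in K_A\}$$
is reduced and torsion free. Since $b-b^*\in K_A$ for every $b\in A$, the formula $\varphi(a,b)=(a,b^*)$ defines a Jordan automorphism of $R$. The ring $R$ is graded by degree, and its homogeneous elements of degrees $0$ and $1$ have the form $(a,a)$. The component of degree $2$ of the graded ideal $K$ is therefore spanned by $u=([x,y],[x,y])$. Hence $\varphi(u)=([x,y],-[x,y])$ does not lie in $K$.
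\end{example}

\section{Finitely generated rings}\label{s4}

In this section, $R$ is generated by $x_1,\dots,x_d$, where $d\ge2$ (together with $1$, when a unity has been adjoined). Put
$$V_0=\sum_{i<j}V(x_i,x_j)\quad\mbox{and}\quad W_0=\sum_{i<j}W(x_i,x_j).$$
For a subset $I=\{i_1<\dots<i_r\}$ of $\{1,\dots,d\}$ with $r\ge3$, let
$$t_I=t(x_{i_1},x_{i_2},x_{i_3}\cdots x_{i_r}),$$
and let $T=\sum_It_IB$. The proof of the first two parts of the next lemma is modeled on Cohn's argument for reversible elements \cite{Cohn}.

\begin{lemma}\label{lgen}
The following hold.
\begin{enumerate}
\item[{\rm(a)}] $V=V_0+T$.
\item[{\rm(b)}] For every $v\in V$ there is an $m\ge0$ such that $2^mv\in V_0$.
\item[{\rm(c)}] $W=\sum_i\an{x_i,R}B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be either $V_0+T$ or the ideal of all $b\in B$ such that $2^mb\in V_0$ for some $m$. For a word $p$ in $d$ letters, let $\varepsilon(p)$ be the image in $B/J$ of
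$$\varphi(p(x_1,\dots,x_d))-p(\bar x_1,\dots,\bar x_d).$$
To prove (a) and (b), it suffices to show that $\varepsilon=0$. We use induction on the length $n$ of $p$. The case $n\le2$ is clear from $V_0\subseteq J$, so let $n\ge3$. By the induction hypothesis, on words of length $n$ we have
$$\varepsilon(ab)=-\varepsilon(ba),\qquad\varepsilon(abe)=-\varepsilon(eba),\qquad\varepsilon(aba)=0$$
for nonempty words $a,b,e$. The first rule gives $\varepsilon(abe)=-\varepsilon(bea)=\varepsilon(eab)=-\varepsilon(abe)$, so $2\varepsilon(p)=0$. This settles the second choice of $J$, for which $B/J$ is $2$-torsion free.

Let $J=V_0+T$. Signs no longer matter, so $\varepsilon$ is invariant under cyclic shifts and $\varepsilon(abe)=\varepsilon(bae)$. Hence it is invariant under all permutations of the letters. If a letter is repeated in $p$, then the third rule gives $\varepsilon(p)=0$. Otherwise, we may assume that the indices of the letters increase. If $I$ is the set of these indices, then \eqref{leib1} and the induction hypothesis show that $\varepsilon(p)$ is the image of $t_I$, which is $0$.

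To prove (c), let $W'$ be the right ideal $\sum_i\an{x_i,R}B$. By \eqref{lie},
$$\bar x_j\an{x_i,y}=\an{x_i,y}\bar x_j+\an{x_j,[x_i,y]}\in W'.$$
The subring $\{b\in B\,|\,bW'\subseteq W'\}$ thus contains $1$, $W'$, and all $\bar x_j$. Since
$$\varphi(x_jy)=\bar y\bar x_j+\an{x_j,y},$$
induction on the length of words shows that it contains $\varphi(R)$. Therefore $W'$ is an ideal. The same formula shows that $\varphi$ is an antihomomorphism modulo $W'$, so $W=W'$.
\end{proof}

\begin{lemma}\label{lfg}
$V(x,y)^{15(d+1)}W^5=\{0\}$ for all $x,y\in R$.
\end{lemma}

\begin{proof}
We use the notation of Lemma \ref{lL}. As $\Gamma$ is central and $\Gamma^5=\{0\}$, it is enough to prove that $V(x,y)^{3d+3}W\subseteq\Gamma B$. We therefore compute in $B/\Gamma B$, and show that $\omega W=\{0\}$ for every product $\omega$ of $3d+3$ elements of $L$.

Suppose that at most $d$ factors of $\omega$ have the form $\{c,z\}$. Then three consecutive factors are equal to $h$, and $\omega\an{R,R}=\{0\}$ by Lemmas \ref{lgam} and \ref{lL}(b). Hence $\omega W=\{0\}$.

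Suppose that there are more than $d$ such factors, and single out one of them by writing $\omega=\omega_1\{c,z\}\omega_2$. By Lemma \ref{lL}(b),(c),
$$\omega\an{x_i,w}=\omega_1\{c,x_i\}\omega_2\an{w,z}.$$
Lemma \ref{lgen}(c) then gives $\omega W\subseteq\sum_i\omega_1\{c,x_i\}\omega_2W$. Treating the factors one at a time, we may assume that each of them is one of $\{c,x_1\},\dots,\{c,x_d\}$. Then some $\{c,x_i\}$ occurs twice. Using Lemma \ref{lL}(b) again, we apply $\{c,x_i\}\an{v,w}=\{c,v\}\an{w,x_i}$ to one occurrence and $\{c,x_i\}\an{w,x_i}=0$ to the other. This gives $\omega\an{v,w}=0$ for all $v,w\in R$.
\end{proof}

Recall the numbers $\nu(d)$ and $\nu_0(d)$ from the introduction.

\begin{theorem}\label{fg}
If $R$ is finitely generated, then $N$ is nilpotent. Thus every Jordan homomorphism on $R$ is the sum of a homomorphism and an antihomomorphism on $K$ modulo a nilpotent ideal. More precisely, for every $d\ge2$,
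$$2^d-d\le\nu(d)\le2^d+30d^3\quad\mbox{and}\quad\binom d2+1\le\nu_0(d)\le26d^2 .$$
\end{theorem}

\begin{proof}
Let $g=\binom d2$. By \eqref{e5}, $V_0^{26g+1}W_0^{26g+1}=\{0\}$. If $B$ is $2$-torsion free, then Lemma \ref{lgen}(b) and symmetry give $V^{26g+1}W^{26g+1}=\{0\}$. Hence $\nu_0(d)\le52g+2\le26d^2$.

In the general case, let $S=V_0+W_0$ and $m=15(d+1)d(d-1)$. The ideal $S$ is a sum of $d(d-1)$ ideals $J$, each of which satisfies $J^{15(d+1)}N^5=\{0\}$ by Lemma \ref{lfg} and symmetry. Therefore
\begin{equation}\label{e6}
S^mN^5=\{0\}.
\end{equation}

We claim that $t_I^2\in S$ for every $I$. To see this, we compute in $B/S$. There the $\bar x_i$ commute by \eqref{pm}, so $1$, the $\bar x_i$, and the $t_I$ generate a commutative subring $C$. As $\varphi$ is a homomorphism modulo $V$, Lemma \ref{lgen}(a) shows that $B/S$ is the sum of $C$ and the image of $T$. By iteration, it is the sum of $C$ and the image of $T^n$, for every $n$. But $T$ is nilpotent, being generated by finitely many elements of $N$. Hence $B/S=C$ is commutative. The two defects then coincide, and \eqref{jr} and \eqref{jrl} become
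$$\{x,y\}^2=0\quad\mbox{and}\quad2\{x,y\}\{x,z\}=0 .$$
It follows that $t(x,y,z)=\{x,yz\}-\{x,z\}\bar y-\bar z\{x,y\}$ has square zero in $B/S$, as claimed.

The number of the elements $t_I$ is $s=2^d-1-d-g$. They are central, and any product of $s+2j$ of them contains $j$ disjoint pairs of equal factors. Thus $T^{s+2j}\subseteq S^j$ for all $j\ge0$. Since $N\subseteq S+T$ and $ST=TS$, we obtain
$$N^{s+2m}\subseteq\sum_{i=0}^{s+2m}S^iT^{s+2m-i}\subseteq S^m .$$
By \eqref{e6}, $\nu(d)\le s+2m+5\le2^d+30d^3$.

We turn to the lower bounds. If both $R$ and $R'$ satisfy the identity $x^2=0$, then they also satisfy $xyx=0$, and every additive map $R\to R'$ is a Jordan homomorphism.

Let $R$ be the ideal generated by the variables in $\mathbb F_2[x_1,\dots,x_d]/(x_1^2,\dots,x_d^2)$. It has a basis consisting of the products $x_I=\prod_{i\in I}x_i$ with $I\ne\emptyset$. Let $R'$ be the analogous ring on $2^d-d-1$ variables $y_I$, indexed by the sets $I$ with $|I|\ge2$. Define $\varphi(x_i)=0$, and $\varphi(x_I)=y_I$ if $|I|\ge2$. For $i\in I$ we have
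$$\{x_i,x_{I\setminus\{i\}}\}=\an{x_i,x_{I\setminus\{i\}}}=y_I .$$
Hence $N=R'$. The product of all $y_I$ is nonzero, so $\nu(d)\ge2^d-d$.

Finally, let $E$ be the Grassmann ring without unity over $\mathbb Z$ on $x_1,\dots,x_d$, and let $R=E/E^3$. Let $R'$ be the Grassmann ring without unity over $\mathbb Z$ on $g$ generators $y_{ij}$, $i<j$. Define $\varphi(x_i)=0$ and $\varphi(x_ix_j)=y_{ij}$. Then $\{x_i,x_j\}=\an{x_i,x_j}=y_{ij}$, so $N=R'$ and $N^g\ne\{0\}$. Thus $\nu_0(d)\ge g+1$.
\end{proof}

In the last example, Remark \ref{rnec} shows that every ideal modulo which $\varphi$ is an orthogonal sum on $K$ contains $2(R')^2$, and so has index of nilpotency greater than $\frac12\binom d2$. The quadratic growth therefore cannot be avoided by choosing another ideal in place of $N$.

Theorem \ref{fg} determines $\nu(d)$ asymptotically, but $\nu_0(d)$ only up to a constant factor. We do not know whether the two lower bounds are the exact values.

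\begin{thebibliography}{99}

\bibitem{BaxM} W. E. Baxter, W. S. Martindale 3rd, Jordan homomorphisms of semiprime rings, {\em J. Algebra} {\bf 56} (1979), 457--471.

\bibitem{B1} M. Bre\v sar, Jordan mappings of semiprime rings, {\em J. Algebra} {\bf 127} (1989), 218--228.

\bibitem{B2} M. Bre\v sar, Jordan homomorphisms revisited, {\em Math. Proc. Cambridge Philos. Soc.} {\bf 144} (2008), 317--328.

\bibitem{B3} M. Bre\v sar, Splittable Jordan homomorphisms and commutator ideals, arXiv:2410.07052.

\bibitem{BZ} M. Bre\v sar, E. Zelmanov, Jordan homomorphisms and T-ideals, arXiv:2508.07191.

\bibitem{BZs} M. Bre\v sar, E. Zelmanov, Jordan homomorphisms: A survey, arXiv:2510.16876.

\bibitem{Nam} Cao Minh Nam, Orthogonality of defect ideals for Jordan homomorphisms, arXiv:2610.17518.

\bibitem{Cohn} P. M. Cohn, On homomorphic images of special Jordan algebras, {\em Canad. J. Math.} {\bf 6} (1954), 253--264.

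\bibitem{Her} I. N. Herstein, Jordan homomorphisms, {\em Trans. Amer. Math. Soc.} {\bf 81} (1956), 331--341.

\bibitem{JR} N. Jacobson, C. E. Rickart, Jordan homomorphisms of rings, {\em Trans. Amer. Math. Soc.} {\bf 69} (1950), 479--502.

\bibitem{Kap} I. Kaplansky, Rings with a polynomial identity, {\em Bull. Amer. Math. Soc.} {\bf 54} (1948), 575--580.

\bibitem{Mc} K. McCrimmon, The Zelmanov approach to Jordan homomorphisms of associative algebras, {\em J. Algebra} {\bf 123} (1989), 457--477.

\bibitem{Sm} M. F. Smiley, Jordan homomorphisms onto prime rings, {\em Trans. Amer. Math. Soc.} {\bf 84} (1957), 426--429.

\end{thebibliography}

\end{document}
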